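\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\oh}{\tfrac12}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{On the non-perturbative crossing of a Big Crunch/Big Bang\\
or\\
when the self-interaction carries a quantum field through the singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar with a $\phi^n$ interaction, on a background whose volume vanishes as $|t|^p$, may have no perturbative expansion across $t=0$. It has been argued in minisuperspace that a non-perturbative evolution exists nevertheless. We replace the singularity by a neck of size $\eps$ and determine the limit $\eps\to0$ of the exact evolution operator. We do so in minisuperspace and in the full two-dimensional field theory without cutoff, for all $p$ if $n=4$ and for $p<n/(n-4)$ if $n\ge6$.

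We first prove that the minisuperspace reduction becomes exact at the singularity. We then find a sharp threshold $p_c=(n+2)/(n-2)$. For $p<1$ there is a unitary limit. For $1\le p<p_c$ every transition amplitude tends to zero, except possibly for fine-tuned necks. For $p\ge p_c$ all limit points are unitary. For $p>p_c$ we compute them and show that they do not depend on the neck.
\end{abstract}

\section{Introduction}

Temporal orbifolds are the simplest string backgrounds with a cosmological singularity, and some of their tree amplitudes diverge \cite{LMS,AFP}. Pesando \cite{Pes} proposed that the fault lies with the interaction picture and that the theory itself exists. His test case is the homogeneous mode of a scalar with potential $\oh m^2\phi^2+\frac gn\phi^n$ in a universe of volume $|t|^p$. The first order of perturbation theory diverges at $t=0$ when $p>(n+1)/(n-1)$. Still, one can write normalisable leading-order wave functions on both sides of $t=0$ and match them. Their form changes at
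\begin{equation}
p_c=\frac{n+2}{n-2}.
\end{equation}

Two questions remain. The first is whether the homogeneous mode really controls the field theory, given that it becomes large and couples to all the other modes. The second is whether the matching has a dynamical origin. Any unitary operator can be inserted at $t=0$ \cite{CE}, so one would like the continuation to be a limit of evolutions on non-singular geometries.

Earlier work on such questions mostly concerns linear fields. Matching rules on the compactified Milne space were given in \cite{TT}, which also treats interactions perturbatively, and in \cite{CE}. Geometrical resolutions were studied in \cite{CDE}, and the sensitivity of a string to the resolution in \cite{Tol}. Linear quantum fields were extended across a Big Bang as distributions in \cite{ADS}. Asymptotics at the singularity for linear fields and for classical semilinear fields were proved in \cite{Bac}. Two-dimensional interacting fields with regular time-dependent couplings were constructed in \cite{WMB,Sch} and simulated in \cite{BFFM}.

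In this paper we answer both questions without expanding in the coupling. In two dimensions the non-zero modes decouple at the singularity, so the exact theory reduces to quantum mechanics. The continuation of \cite{Pes} is a limit of regular evolutions when $p>p_c$. It is not when $1\le p<p_c$, unless possibly the resolution is fine-tuned. We know of no earlier determination of this limit for an interacting quantum field.

The plan is the following.

In section \ref{s:bg} we define the backgrounds and the models, and state the two theorems.

In section \ref{s:simple} we treat the homogeneous mode for $p\le1$, where the interaction is negligible near the singularity.

In section \ref{s:qm} we treat it for $p>1$. Above $p_c$ the interaction makes the motion adiabatic. Below $p_c$ the incoming and outgoing states end up in disjoint regions of phase space.

In section \ref{s:qft} we restore the other modes and complete the proofs.

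In section \ref{s:string} we discuss what follows for temporal orbifolds. Two technical estimates are in the appendices.

\section{The background}\label{s:bg}

\subsection{Kasner-like metrics and their resolution}

We take $ds^2=-dt^2+\sum_i|t|^{2p_i}dx_i^2$ with $x_i\in\R/\mathbb Z$. The spatial volume is
\[
a(t)=|t|^p,\qquad p=\sum_ip_i>0 .
\]
In the notation of \cite{Pes}, $p=2A$.

A \emph{neck} is a smooth function $b:[0,\ell]\to(0,\infty)$ with $\ell\ge0$ and $b(0)=b(\ell)=1$. We remove the region $|t|<\eps$ and insert in its place an interval on which
\begin{equation}
a=\eps^p\,b(t'/\eps),\qquad 0\le t'\le\ell\eps .
\end{equation}
This includes direct gluing ($\ell=0$), flat necks ($b=1$) and smooth bounces, symmetric or not. We always take $\eps$ so small that $a\le1$ in the neck.

Hamiltonians generate the evolution in the time $\eta$ defined by $d\eta=dt/a$. We call $T_\eps$ the total $\eta$ elapsed between $t=-1$ and $t=1$.

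\subsection{Interacting scalar models}

Fix $g>0$ and an even $n\ge4$, and let $q=-i\partial_y$. We consider two models.

\paragraph{Model M} is the minisuperspace model of \cite{Pes}, in any dimension:
\begin{equation}
H=\oh q^2+a^2\Big(\oh m^2y^2+\frac gny^n\Big)\quad\text{on }L^2(\R).
\end{equation}
In this model we set $H_\perp=0$.

\paragraph{Model F} is the full field theory on $ds^2=-dt^2+a^2dx^2$. Write $\phi=y+\chi$ with
\[
\chi(x)=\sum_{k\ne0}\frac{\alpha_ke^{2\pi ikx}+\text{h.c.}}{\sqrt{4\pi|k|}},\qquad
H_\perp=\sum_{k\neq0}2\pi|k|\,\alpha_k^*\alpha_k .
\]
The Hilbert space is $L^2(\R)\otimes\mathcal F$, with $\mathcal F$ the Fock space of the $\alpha_k$, and
\begin{equation}
H=\oh q^2+H_\perp+a^2I[P_a],\qquad I[P]=\int_0^1:\!P(y+\chi(x))\!:dx .
\end{equation}
Here
\[
P_a(\phi)=\frac gn\phi^n+\sum_{j\le n-2}c_j(\ln a)\,\phi^j ,
\]
and the $c_j$ are arbitrary real polynomials. This allows a mass term. It also allows covariant normal ordering at a fixed scale $\mu$, which replaces a polynomial $P$ by $\exp\big(\frac{\ln\mu a}{4\pi}\partial_\phi^2\big)P$. The operator $H$ is constructed in section \ref{s:energy}.

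\medskip
We use Kisy\'nski's theorem \cite{Kis}. Suppose that the self-adjoint semibounded operators $H(\eta)$ have a common form domain $\cQ$, and are smooth in $\eta$ as bounded maps $\cQ\to\cQ^*$. Then they generate a unique unitary propagator. Solutions with data in $\cQ$ lie in $C^0(\cQ)\cap C^1(\cQ^*)$ and obey $d\ev H/d\eta=\ev{\partial_\eta H}$. Data in the operator domain give strong solutions.

Let $U(t,t')$ be the propagator on either side of the singularity and $N_\eps$ the one through the neck. Our object is
\begin{equation}
U_\eps=U(1,\eps)\,N_\eps\,U(-\eps,-1).
\end{equation}
We compare it with the dynamics generated by
\begin{equation}
H^0=h+H_\perp,\qquad h=\oh q^2+\frac gna^2y^n .
\end{equation}
The corresponding operators are called $U^0,N^0_\eps,U^0_\eps$ for $H^0$, and $V,M_\eps,V_\eps$ for $h$. Thus $U_\eps^0=V_\eps\otimes e^{-iT_\eps H_\perp}$. We also need the time-independent oscillator
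\begin{equation}
h_*=\oh\xi^2+\frac gnz^n,\qquad \xi=-i\partial_z .
\end{equation}

\subsection{The results}

For $p>n/(n-2)$ the classical equation of $h$, namely $a^{-1}\partial_t(a\partial_ty)+gy^{n-1}=0$, has the self-similar solution
\begin{equation}\label{ystar}
y_*(t)=y_0|t|^{-2/(n-2)},\qquad gy_0^{n-2}=\frac2{n-2}\Big(p-\frac n{n-2}\Big),
\end{equation}
familiar from the Emden--Fowler equation \cite{Bel} and from cosmology \cite{LS}.

We call a neck \emph{resonant} if the solution equal to $y_*$ for $t<-\eps$ is equal to $\pm y_*$ for $t>\eps$. By scaling this property does not depend on $\eps$ or $g$. It is a fine tuning. Direct gluing is never resonant, because $y_*\partial_ty_*$ has opposite signs on the two sides. A flat neck can be resonant only for a discrete set of lengths, because the motion inside it is periodic.

In both theorems we assume
\begin{equation}\label{hyp}
p>0\ \text{ in model M},\qquad p>0\ \text{ and }\ (n-4)p<n\ \text{ in model F}.
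\end{equation}
This is no restriction for $\phi^4$. For every $n$ the allowed range extends beyond $p_c$.

\begin{theorem}\label{t:dec}
The strong limits
\[
\Omega_\pm=\lim_{\eps\to0}U^0(\pm1,\pm\eps)\,U(\pm\eps,\pm1)
\]
exist and are unitary. For every neck, $U_\eps-\Omega_+^*U^0_\eps\,\Omega_-\to0$ weakly.
\end{theorem}

\begin{theorem}\label{t:main}
As $\eps\to0$ the following holds.
\begin{enumerate}
\item[(a)] If $p<1$, then $U_\eps$ converges strongly to a unitary operator which does not depend on the neck.
\item[(b)] If $1\le p\le n/(n-2)$, then $U_\eps\to0$ weakly for every neck. If $n/(n-2)<p<p_c$, then $U_\eps\to0$ weakly for every non-resonant neck.
\item[(c)] If $p=p_c$, every sequence $\eps_j\to0$ has a subsequence along which $U_\eps$ converges strongly to a unitary operator.
\item[(d)] If $p>p_c$, there are unitary operators $S_\pm$, independent of the neck, such that
\begin{equation}\label{main}
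U_\eps-S_+^*\big(e^{-i\Theta_\eps h_*}\otimes e^{-iT_\eps H_\perp}\big)S_-\to0\quad\text{strongly},
\end{equation}
where
\[
\Theta_\eps=\eps^{-\zeta}\Big(\frac2\zeta+\int_0^\ell b^{-1/p_c}\Big),\qquad\zeta=\frac p{p_c}-1 .
\]
For every neck, the limit points of $U_\eps$ are exactly the operators
\[
S_+^*(G\otimes e^{-i\sigma H_\perp})S_-,\qquad G\in\mathcal G,\quad 0\le\sigma<1,
\]
where the compact group $\mathcal G$ is the strong closure of $\{e^{-i\theta h_*}:\theta\in\R\}$.
\end{enumerate}
\end{theorem}

In case (d), let $e$ run over an orthonormal basis of joint eigenvectors of $h_*$ and $H_\perp$. Then $U_\eps$ sends the in state $S_-^*e$ to the out state $S_+^*e$, up to a phase and a vanishing error. All transition probabilities from these in states therefore converge, and their limits are the same for all necks.

In case (b) the opposite happens. The Hamiltonian at $t=1$ has compact resolvent, by \eqref{lower} below. So for any initial state, the probability of finding a final energy below any given value tends to zero.

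\section{The simplest cases: the homogeneous mode for $p\le1$}\label{s:simple}

In this section and the next we prove Theorem \ref{t:main} for $V_\eps$. Since all operators are unitary, it is enough to prove limits on a dense set. We therefore take normalised data in the domain of $h$. Constants $C,c>0$ may depend on the data and on the neck, but not on $\eps$.

Complex conjugation $J$ commutes with $h$, and $a(t)$ is even. Hence $V(\eps,1)=JV(-\eps,-1)J$ and
\begin{equation}\label{overlap}
\ev{\varphi,V_\eps\psi}=\ev{JV(-\eps,-1)J\varphi,\ M_\eps V(-\eps,-1)\psi}.
\end{equation}
Only the contracting branch and the neck need to be studied. The energy $\ev h$ does not increase during the contraction. In the neck it changes by at most the factor $\exp(2\int|b'|/b)$.

\subsection{The limit exists for $p<1$}

Now $t=0$ is reached at finite $\eta$. Let $\psi_t=V(t,-1)\psi$. For $t<t'<0$ we have $h(t')\le h(t)$. The Cauchy--Schwarz inequality for the form $h$ then gives
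\[
\|\psi_{t'}-\psi_t\|^2=2\,\mathrm{Re}\ev{\psi_t,\psi_t-\psi_{t'}}\le C\,(\eta'-\eta).
\]
So $V(t,-1)$ has a strong limit $V_-$ as $t\to0^-$. The neck lasts a time $O(\eps^{1-p})$ in $\eta$, and the same estimate gives $(M_\eps-1)\psi_{-\eps}\to0$.

For a Schwartz function $f$, the norm $\|\partial_\eta V(-1,t)f\|=\|hf\|$ is bounded. Thus the adjoints converge too, and $V_-$ is unitary. It follows that $V_\eps\to JV_-^*JV_-$ strongly.

\subsection{The limit vanishes for $p=1$}

Now $\eta=-\ln|t|$ and $a=e^{-\eta}$. Bounded energy gives $\|q\psi_t\|\le C$, and hence $\|y\psi_t\|\le C(1+\eta)$.

Let $F=F_0(y/\eta^2)$, with $F_0\in C_c^\infty$ equal to $1$ near the origin. Then $(1-F)\psi_t\to0$, and
\[
\big\|\partial_\eta\big(e^{i\eta q^2/2}F\psi_t\big)\big\|
\le C\big(\eta^{-3}\|y\psi_t\|+\eta^{-2}\|q\psi_t\|+\eta^{-4}+e^{-2\eta}\eta^{2n}\big)
\]
is integrable at infinity. So $W\psi=\lim e^{i\eta q^2/2}\psi_t$ exists.

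For a Schwartz function $f$ we have $\eps^2\|y^ne^{-i\eta q^2/2}f\|\to0$ when $\eta=\ln(1/\eps)+O(1)$. By Duhamel's formula the evolution in the neck is therefore asymptotically free as well. Equation \eqref{overlap} becomes
\[
\ev{\varphi,V_\eps\psi}=\ev{JWJ\varphi,e^{-iT_\eps q^2/2}W\psi}+o(1).
\]
This tends to zero by the Riemann--Lebesgue lemma, since $T_\eps\to\infty$.

\section{The interacting quantum mechanical model for $p>1$}\label{s:qm}

\subsection{The crossing is unitary for $p\ge p_c$}\label{s:adiab}

We use the rescaling of \cite{Pes}, which makes the kinetic and the $y^n$ terms time independent. Set $\omega=a^{4/(n+2)}$ and $\Psi(z)=\omega^{-1/4}\psi(\omega^{-1/2}z)$. With $D=\oh(z\xi+\xi z)$, the Schr\"odinger equation is exactly
\begin{equation}\label{scaled}
i\partial_\vartheta\Psi=(h_*+\beta D)\Psi,\qquad
d\vartheta=a^{-1/p_c}dt,\qquad
\beta=\frac2{n+2}\,a^{1/p_c-1}\frac{da}{dt}.
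\end{equation}
Outside the neck $\beta=\frac{2p}{n+2}\,\mathrm{sgn}(t)|t|^\zeta$. Inside it $\beta=\frac2{n+2}\eps^\zeta b^{1/p_c-1}b'$.

\paragraph{The case $p=p_c$.}
Here $\zeta=0$, and the neck propagator $M$ of \eqref{scaled} does not depend on $\eps$. Thus
\[
V_\eps=e^{-ih_+\ln(1/\eps)}\,M\,e^{-ih_-\ln(1/\eps)},\qquad h_\pm=h_*\pm\tfrac2{n-2}D .
\]
Since $n>2$, the form $D$ is infinitesimally bounded by $h_*$. So $h_\pm$ have discrete spectrum. A diagonal argument on the eigenphases gives (c) for $V_\eps$.

\paragraph{The case $p>p_c$.}
Outside the neck we choose $\vartheta(t)=-\mathrm{sgn}(t)|t|^{-\zeta}/\zeta$. Let $\cI$ be the neck or an interval of one of the two branches, and put
\[
r(\cI)=\sup_\cI|\beta|+\int_\cI\big(\beta^2+|\partial_\vartheta\beta|\big)d\vartheta .
\]
Then $r(\cI)=O(t_0^\zeta)$ for an interval of a branch contained in $|t|\le t_0$, and $r(\cI)=O(\eps^\zeta)$ for the neck.

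For large $C$ the form $h_*+\beta D+C$ is equivalent to $h_*+1$. Its expectation value has derivative $(\partial_\vartheta\beta)\ev D$. By Gronwall's lemma, $\ev{h_*+1}$ changes by at most a constant factor over $\cI$, in either direction of time. This also controls $\|z^2\Psi\|$, because $n\ge4$.

The function $\tilde\Psi=e^{i\beta z^2/2}\Psi$ satisfies
\[
i\partial_\vartheta\tilde\Psi=\big(h_*-\oh(\beta^2+\partial_\vartheta\beta)z^2\big)\tilde\Psi,
\qquad\|\tilde\Psi-\Psi\|\le\oh|\beta|\,\|z^2\Psi\| .
\]
Let $\mathcal V_\cI$ be the propagator of \eqref{scaled} over $\cI$, and $|\cI|$ the length of $\cI$ in $\vartheta$. Duhamel's formula gives
\begin{equation}\label{adiab}
\|(\mathcal V_\cI-e^{-i|\cI|h_*})\Psi\|\le C\,r(\cI)\,\|(h_*+1)^{1/2}\Psi\| ,
\end{equation}
and the same bound for the adjoints.

Write $\mathcal V(t,t')$ for the same propagator between two times on one branch. By \eqref{adiab} the operators $e^{i\vartheta(t)h_*}\mathcal V(t,\pm1)$ and their adjoints are strongly Cauchy as $t\to0^\pm$. Their limits $w_\pm$ are therefore unitary. We apply \eqref{adiab} to the neck as well, and note that the rescaling is trivial at $t=\pm1$. This gives
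\begin{equation}\label{Vad}
V_\eps-w_+^*e^{-i\Theta_\eps h_*}w_-\to0\quad\text{strongly}.
\end{equation}
Here $\Theta_\eps$ is $\vartheta(-\eps)-\vartheta(\eps)$ plus the length of the neck in $\vartheta$, which is the value stated in Theorem \ref{t:main}.

\subsection{The classical motion for $1<p<p_c$}

For $t<0$ let $\tau=|t|^{1-p}/(p-1)$, so that $d\tau=d\eta$, and set $y=\tau^{1/2}z$. Define
\[
\gamma=\frac{2p}{p-1},\qquad\delta=\gamma-\frac{n+2}2,\qquad\kappa=\frac{\gamma-2}{n-2}.
\]
The condition $p<p_c$ means $\delta>0$, or equivalently $\kappa>\oh$. The condition $p>n/(n-2)$ means $\kappa<1$.

In the time $s=\ln\tau+\text{const}$ the Hamiltonian is the Weyl quantisation of
\begin{equation}\label{K}
\cK=\oh\xi^2-\oh z\xi+B,\qquad B=\frac un z^n,\qquad u=e^{-\delta s}.
\end{equation}
We consider $s\ge0$, and write $\rho^2=z^2+\xi^2$. A dot denotes the total derivative along the classical flow $\dot z=\xi-\oh z$, $\dot\xi=\oh\xi-uz^{n-1}$. We have
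\begin{equation}\label{flow}
(\oh\xi^2+B)^{\textstyle\cdot}=\oh\xi^2-(\delta+\tfrac n2)B,\qquad
(z\xi)^{\textstyle\cdot}=\xi^2-nB,\qquad
(z^2)^{\textstyle\cdot}=2z\xi-z^2 .
\end{equation}

The interaction matters at the growing scale $\Lambda=u^{-1/(n-2)}=e^{(\kappa-1/2)s}$. In the variables $X=(Z,\Xi)=(z,\xi)/\Lambda$ the flow is autonomous,
\begin{equation}\label{auto}
\dot Z=\Xi-\kappa Z,\qquad\dot\Xi=(1-\kappa)\Xi-Z^{n-1},
\end{equation}
and it has the Lyapunov function
\begin{equation}\label{lyap}
\mathcal L=\oh(\Xi-\kappa Z)^2-\oh\kappa(1-\kappa)Z^2+\frac{Z^n}n,\qquad
\dot{\mathcal L}=-(2\kappa-1)(\Xi-\kappa Z)^2 .
\end{equation}
Its equilibria are the origin and, if $\kappa<1$, two points $\pm X_*$. These correspond to the solutions $\pm y_*$ of \eqref{ystar}, and they have $Z\Xi>0$.

At the neck we freeze $\tau$ and $\Lambda$ at their values for $t=-\eps$. In the time $\sigma=\eta/\tau$ the Hamiltonian is
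\begin{equation}\label{neck}
\oh\xi^2+\Lambda^{2-n}b^2\frac{z^n}n .
\end{equation}
It acts for a time $\sigma_b=(p-1)\int_0^\ell b^{-1}$. In the variable $X$ its classical flow is an odd diffeomorphism $\Phi$, independent of $\eps$, with
\begin{equation}\label{tangent}
\Phi(X)=(Z+\sigma_b\Xi,\ \Xi)+O(|X|^{n-1})\qquad(X\to0).
\end{equation}
Let a bar denote the reflection $\Xi\to-\Xi$. The neck is resonant exactly when $\Phi(X_*)=\pm\bar X_*$.

\subsection{The quantum state does not cross for $1<p<p_c$}

Let $\Psi_s$ be a normalised strong solution of the Schr\"odinger equation of \eqref{K}. Let $\fm_s$ be its Husimi measure, a probability measure on the $(z,\xi)$ plane. The notation $\Op$, $\|\cdot\|_{(2)}$, $\mathcal R$ and the facts we use are collected in appendix \ref{a:ps}.

The first lemma says that, away from a bounded region, the state moves outwards.

\begin{lemma}\label{l:cone}
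There is $c_0>0$ such that, with $\cC=\{z\xi\ge c_0\rho^2\}$,
\[
\sup_{s\ge0}\int_{\R^2\setminus\cC}\rho^2\,d\fm_s<\infty .
\]
\end{lemma}

\begin{proof}
Fix $\oh<\theta_1<\theta_2<\oh+\delta/n$ and $\nu=(\theta_1-\oh)/4$. Put
\[
K_\theta=1+\oh\xi^2+B+\nu z^2-\theta z\xi .
\]
We use \eqref{flow} and $2z\xi\le2\xi^2+\oh z^2$. For $\theta\in[\theta_1,\theta_2]$ they give
\[
\dot K_\theta\le-(\theta-\oh-2\nu)\xi^2-(\delta+\tfrac n2-n\theta)B-\tfrac\nu2z^2\le-c(\rho^2+B).
\]
Let $\varrho$ be a smooth probability density supported in $[\theta_1,\theta_2]$, with mean $\bar\theta$. Define
\[
\Gamma=\int\varrho(\theta)\max(K_\theta,0)\,d\theta .
\]
Since $K_\theta\le1+C(\rho^2+B)$, for every small $c_1>0$ we have
\begin{equation}\label{Y}
Y:=c_1-c_1\Gamma-\dot\Gamma\ge0 .
\end{equation}
We must transfer this inequality to operators.

We have $\Gamma=K_0f(z\xi/K_0)$, where $f(x)=\int\varrho(\theta)\max(1-\theta x,0)\,d\theta$ is smooth. Write $\Gamma=K_{\bar\theta}+\Gamma_1$, and set $v=uz^{n-2}$ and $v_0=n(\theta_2^2+1)$. Since $B=vz^2/n$,
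\begin{equation}\label{Kpos}
K_\theta\ge1+\tfrac14\xi^2+(v/n-\theta_2^2)z^2 .
\end{equation}
On the support of $\Gamma_1$ some $K_\theta$ is non-positive. Hence $v\le v_0$ there, and $|z|$, $|\xi|$ and $1+\rho$ are comparable. On this set $|\partial^\alpha B|\le C_\alpha\rho^{2-|\alpha|}$. It follows that, uniformly in $s$,
\[
|\partial^\alpha\Gamma_1|+|\partial^\alpha\dot\Gamma_1|\le C_\alpha(1+\rho)^{2-|\alpha|}.
\]
It also follows that the Moyal remainder $\mathcal R\Gamma=\mathcal R\Gamma_1$ is bounded with all its derivatives. By \eqref{moyal},
\begin{equation}\label{dG}
\frac d{ds}\ev{\Op\,\Gamma}\le-c_1\ev{\Op\,\Gamma}-\ev{\Op\,Y}+C .
\end{equation}

Choose a smooth function $k$ with $k(v)=v$ for $v\le v_0$, with $v_0\le k(v)\le v$ for $v\ge v_0$, and constant for $v\ge2v_0$. Put $\tilde B=k(v)z^2/n$. Then $B-\tilde B$ is a non-negative function of $z$ alone, and $\|\tilde B\|_{(2)}\le C$.

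For small $c_1$ we have $Y=Y_2+c_2B-c_1\Gamma_1-\dot\Gamma_1$, where $Y_2$ is a non-negative quadratic form and $c_2>0$. The symbol $\tilde Y=Y-c_2(B-\tilde B)$ equals $Y$ for $v\le v_0$, and equals $Y_2+c_2\tilde B$ elsewhere. So $\tilde Y\ge0$ and $\|\tilde Y\|_{(2)}\le C$. By \eqref{husimi}, $\Op\,Y\ge\Op\,\tilde Y\ge-C$. Now \eqref{dG} gives $\ev{\Op\,\Gamma}\le C$ for all $s\ge0$.

Finally let $\tilde\Gamma=\Gamma-(B-\tilde B)$. It has $\|\tilde\Gamma\|_{(2)}\le C$, so \eqref{husimi} gives $\int\tilde\Gamma\,d\fm_s\le C$. It is non-negative: it equals $\Gamma$ for $v\le v_0$, and elsewhere \eqref{Kpos} applies with $k(v)$ in place of $v$. If $c_0$ is small, then outside $\cC$ we have $K_\theta-B\ge c\rho^2$ for all $\theta\in[\theta_1,\theta_2]$. Hence $\tilde\Gamma\ge c\rho^2$ there, and the lemma follows.
\end{proof}

The second lemma says that the state also leaves every bounded region. The argument follows the idea of Enss \cite{Enss}. A related absence of states at unstable equilibria is proved in \cite{HS}.

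\begin{lemma}\label{l:esc}
As $s\to\infty$, $\fm_s(\rho\le R)\to0$ for every $R$, and $\fm_s(\cC)\to1$.
\end{lemma}

\begin{proof}
The Husimi densities of normalised vectors are uniformly bounded. For a family tending weakly to zero they tend to zero pointwise, so the mass of bounded sets tends to zero. In view of Lemma \ref{l:cone}, it suffices to prove that $\Psi_s\to0$ weakly.

Let $\varphi$ be a normalised Schwartz function. Put $\cK_\infty=\Op(\oh\xi^2-\oh z\xi)$ and $\varphi_\lambda=e^{i\lambda\cK_\infty}\varphi$. This group preserves Schwartz space, and $u\to0$. By Duhamel's formula, for fixed $\lambda$,
\[
\ev{\varphi,\Psi_s}-\ev{\varphi_\lambda,\Psi_{s-\lambda}}\to0\qquad(s\to\infty).
\]
The Heisenberg equation gives $\|\xi\varphi_\lambda\|=e^{-\lambda/2}\|\xi\varphi\|$. This has two consequences. First, $\varphi_\lambda\to0$ weakly as $\lambda\to\infty$, as one sees by testing on functions whose Fourier transform vanishes near $0$. Second, $\int\xi^2d\fm_{\varphi_\lambda}\le C$ for $\lambda\ge0$.

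We split the plane into $\{\rho\le R\}$, $\cC\cap\{\rho>R\}$ and the rest. On the second set $|\xi|\ge c_0R$, so it has $\fm_{\varphi_\lambda}$ measure $O(R^{-2})$. The third set has $\fm_{s-\lambda}$ measure $O(R^{-2})$ by Lemma \ref{l:cone}. By \eqref{cs},
\[
\limsup_{s\to\infty}|\ev{\varphi,\Psi_s}|\le\fm_{\varphi_\lambda}(\rho\le R)^{1/2}+C/R .
\]
Let $\lambda\to\infty$ and then $R\to\infty$.
\end{proof}

The third lemma describes the state at the scale $\Lambda$. Let $\fn_s$ be the measure $\fm_s$ written in the variable $X$.

\begin{lemma}\label{l:eq}
The $\fn_s$ measure of any neighbourhood of the set of equilibria of \eqref{auto} tends to $1$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The symbol $\mathcal L$ is quadratic in $\xi$, so \eqref{lyap} holds exactly for expectation values. Also $\Op\,\mathcal L\ge\oh(\Xi-\kappa Z)^2+Z^2-C$. Hence the $\fn_s$ have bounded second moments, and
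\begin{equation}\label{diss}
\int_0^\infty\|(\Xi-\kappa Z)\Psi_s\|^2ds<\infty .
\end{equation}
In particular the family $\fn_s$ is tight. Let $\fn$ be its weak limit along some $s_j\to\infty$.

Apply Lemma \ref{l:egorov} of appendix \ref{a:ps} with $R=\Lambda(s_j)$. It shows that, for $0\le r\le1$, the measures $\fn_{s_j+r}$ converge to the image $\fn^r$ of $\fn$ under the time $r$ flow of \eqref{auto}. By \eqref{diss}, \eqref{husimi} and Fatou's lemma,
\[
\int_0^1dr\int(\Xi-\kappa Z)^2d\fn^r=0 .
\]
So $\fn$-almost every orbit has constant $Z$ and is an equilibrium. This holds for every limit $\fn$, which proves the lemma.
\end{proof}

We can now evaluate \eqref{overlap}. Let $s$ be the time corresponding to $t=-\eps$, and let $\Psi_s$ and $\Psi'_s$ be the solutions with data $\psi$ and $J\varphi$ at $t=-1$. We must show that $\ev{J\Psi'_s,M_\eps\Psi_s}\to0$, with $M_\eps$ generated by \eqref{neck}.

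Let $F$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $f_\cC$ be homogeneous of degree zero, smooth away from the origin and with values in $[0,1]$. We take it equal to $1$ on $\cC$ and supported in $\{z\xi\ge\oh c_0\rho^2\}$. For small $r$ and large $R$ define
\[
f=f_\cC\,\big(1-F(\rho/R)\big)\,F(|X|/r)+\sum_\pm F(|X\mp X_*|/r),
\]
where the sum is omitted if $\kappa\ge1$. Then $0\le f\le1$. By Lemmas \ref{l:esc} and \ref{l:eq}, the integral of $f$ against the Husimi measure of $\Psi_s$, or of $\Psi'_s$, tends to $1$.

Let $S$ be the support of $f$. We claim that $\Phi(S)\cap\bar S=\emptyset$ if $r$ is small, whatever $R$ and $\Lambda$ are. On $\bar S$ we have $Z\Xi<0$. By \eqref{tangent}, the part of $S$ near the origin is mapped to points with
\[
Z\Xi\ge\oh c_0|X|^2-C|X|^n>0 .
\]
The part of $S$ near $\pm X_*$ is mapped close to $\pm\Phi(X_*)$. These points differ from $0$, and they differ from $\pm\bar X_*$ because the neck is not resonant. This proves the claim, and we fix such an $r$.

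By Lemma \ref{l:egorov}, the Husimi measure of $M_\eps\Psi_s$ gives $\Phi(S)$ a mass at least $1-CR^{-2}-o(1)$. Here $C$ does not depend on $R$. The Husimi measure of $J\Psi'_s$ is the reflection of that of $\Psi'_s$, so it gives $\bar S$ a mass $1-o(1)$. By \eqref{cs},
\[
\limsup_{\eps\to0}|\ev{\varphi,V_\eps\psi}|\le C/R .
\]
Since $R$ is arbitrary, $V_\eps\to0$ weakly. This completes the proof of (b) for $V_\eps$.

\section{The field theory reduces to its homogeneous mode}\label{s:qft}

We keep the zero mode exact and treat its coupling to the other modes as a perturbation, as is done in Hamiltonian truncation \cite{RV}. The difficulty is that this coupling is not bounded by $H^0$, and that $y$ grows as $a\to0$. We write the argument for model F. Model M is the simpler case $\chi=0$.

\subsection{The energy is bounded during the contraction}\label{s:energy}

We realise $\mathcal F$ as $L^2$ of the Gaussian measure of $\chi$, so that $I[P]$ is a multiplication operator. With $W_j=\int_0^1:\!\chi^j\!:dx$ we have
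\begin{equation}\label{taylor}
I[P]=P(y)+\sum_{j=2}^n\frac{P^{(j)}(y)}{j!}W_j .
\end{equation}
The term $j=1$ is absent because $\int\chi=0$. The following version of Nelson's bound is uniform in the zero mode. It is proved in appendix \ref{a:wick}.

\begin{lemma}\label{l:wick}
There is a function $\sX\ge1$ of $\chi$ with the following two properties. For every $\varepsilon>0$, $\sX\le\varepsilon H_\perp+C_\varepsilon$ as forms. For every $L\ge1$ and every real $P=\phi^n+\sum_{j\le n-2}c_j\phi^j$ with $|c_j|\le L$,
\[
I[P]\ge\oh y^n-CL^{n/2}\sX ,
\]
where $C$ depends only on $n$.
\end{lemma}

In particular $\hat I=I[\phi^n]+C\sX$ is non-negative. Let $\cQ$ be the form domain of $q^2+H_\perp+\hat I$. Applying the lemma to $\phi^n\pm L\phi^j$ gives
\[
|I[\phi^j]|\le L^{-1}\hat I+CL^{n/2}\sX\qquad(j\le n-2).
\]
So $\sX$ and these terms are infinitesimal form perturbations. Hence $H$ is a closed semibounded form on $\cQ$, smooth in $a>0$, and Kisy\'nski's theorem applies.

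For $a\le1$, the lower coefficients of $P_a$ and of $a\partial_aP_a$ are $O(L_a)$, where $L_a$ is a fixed power of $2+|\ln a|$. Note that $aL_a^{n/2}$ is bounded. Lemma \ref{l:wick} then gives a constant $C_0$ such that
\begin{equation}\label{lower}
H+C_0\ge c\,\cE_a,\qquad\cE_a=1+q^2+a^2y^n+H_\perp ,
\end{equation}
uniformly in $0<a\le1$.

The polynomials $2P_a+a\partial_aP_a$ and $P_a-a\partial_aP_a$ have fixed positive leading coefficients. Applying the lemma to them, we find
\begin{align*}
\partial_aH&=a\,I[2P_a+a\partial_aP_a]\ge-C(H+C_0),\\
a\,\partial_aH&=3a^2I[P_a]-a^2I[P_a-a\partial_aP_a]\le C(H+C_0).
\end{align*}
The first inequality gives $d\ln\ev{H+C_0}\le C|da|$ while $a$ decreases. The two together give $|d\ln\ev{H+C_0}|\le C|d\ln a|$ in the neck.

Call a \emph{stretch} any interval of the contracting branch within $[-1,0)$, or the neck. We have shown that over any stretch $\ev{H+C_0}$ grows by at most a constant factor, uniformly in $\eps$. The same is true of $\ev{\cE_a}$ under the evolution $U^0$, by section \ref{s:simple}.

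\subsection{The non-zero modes decouple}

Set $w=a^{4/n}L_a$ in model F and $w=a^{2-4/n}$ in model M. Assumption \eqref{hyp} gives
\begin{equation}\label{wint}
\int_{-1}^0w\,\frac{dt}a<\infty,\qquad\int_{\rm neck}w\,d\eta\to0\quad(\eps\to0).
\end{equation}

\begin{lemma}\label{l:comp}
Let $U_\cI$ and $U^0_\cI$ be the propagators over a stretch $\cI$. Suppose that $\ev{\psi,\cE_a\psi}\le E$ at the start of $\cI$. Then for every $R\ge1$,
\[
\|(U_\cI-U^0_\cI)\psi\|\le2\Big(\frac ER\Big)^{1/2}+C_R\Big(E\int_\cI w\,d\eta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_R$ be the projection onto $H_\perp\le R$. It commutes with $\cE_a$ and with $U^0$, and $\|(1-\Pi_R)\psi\|^2\le E/R$. This gives the first term, and it remains to consider $\varphi=\Pi_R\psi$.

In $\mathcal F$ the range of $\Pi_R$ is a finite-dimensional space of polynomials in Gaussian variables. The $W_j$ have moments of all orders, so each $W_j\Pi_R$ is bounded. By \eqref{taylor},
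\[
H-H^0=a^2\sum_{i=0}^{n-2}y^iG_i,\qquad\|G_i\Pi_R\|\le C_RL_a ,
\]
where the $G_i$ are functions of $\chi$. Moreover $a^2|y|^i\le a^{2-2i/n}(1+a^2y^n)$. Splitting $|y|^i$ equally between the two vectors, we obtain
\begin{equation}\label{form}
|\ev{\psi_1,(H-H^0)\Pi_R\psi_2}|\le C_R\,w\,\|\cE_a^{1/2}\psi_1\|\,\|\cE_a^{1/2}\psi_2\| .
\end{equation}
In model M only $i=2$ occurs, which gives the value of $w$ stated for that model.

On the range of $\Pi_R$ the forms $H+C_0$ and $\cE_a$ are therefore equivalent. So $\varphi\in\cQ$ and $\ev{\varphi,H\varphi}\le C_RE$. Let $\varphi_\eta$ and $\varphi^0_\eta$ be its evolutions under $H$ and $H^0$. Both lie in $C^0(\cQ)\cap C^1(\cQ^*)$. By section \ref{s:energy}, both have $\ev{\cE_a}\le C_RE$ throughout $\cI$. Since $\varphi^0_\eta=\Pi_R\varphi^0_\eta$, the bound \eqref{form} gives
\[
\Big|\frac d{d\eta}\|\varphi_\eta-\varphi^0_\eta\|^2\Big|\le2\,|\ev{\varphi_\eta,(H-H^0)\varphi^0_\eta}|\le C_R\,E\,w .
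\]
Integration over $\cI$ gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Take $\psi\in\cQ$. The vectors $U(t,-1)\psi$ and $U^0(t,-1)\psi$ have bounded $\ev{\cE_a}$ as $t\to0^-$. Apply Lemma \ref{l:comp} to each of them on a stretch $[t,t']$. We first choose $R$ large, and then $t$ close to $0$, using \eqref{wint}. This shows that both
\[
U^0(-1,t)U(t,-1)\psi\qquad\text{and}\qquad U(-1,t)U^0(t,-1)\psi
\]
are Cauchy. Hence $\Omega_-$ exists and is unitary. Complex conjugation of functions of $(y,\chi)$ commutes with $H$ and $H^0$, so the same holds for $\Omega_+$.

Applying Lemma \ref{l:comp} to the neck, we get
\[
N_\eps U(-\eps,-1)\psi-N^0_\eps U^0(-\eps,-1)\Omega_-\psi\to0 .
\]
We also have $U(\eps,1)\varphi-U^0(\eps,1)\Omega_+\varphi\to0$. Taking scalar products gives
\[
\ev{\varphi,U_\eps\psi}-\ev{\Omega_+\varphi,U_\eps^0\,\Omega_-\psi}\to0 .\qedhere
\]
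\end{proof}

\subsection{The crossing in the full theory}

\begin{proof}[Proof of Theorem \ref{t:main}]
Recall that $U^0_\eps=V_\eps\otimes e^{-iT_\eps H_\perp}$, and that $e^{-i\sigma H_\perp}$ has period $1$ in $\sigma$. If $V_\eps\to0$ weakly, then so does $U^0_\eps$, and so does $U_\eps$ by Theorem \ref{t:dec}. This proves (b).

A sequence of unitary operators which converges weakly to a unitary operator converges strongly. Hence, if $U^0_\eps$ converges strongly to a unitary $U'$ along a sequence, then $U_\eps$ converges strongly to $\Omega_+^*U'\Omega_-$ along it. For $p<1$, $T_\eps$ tends to $2/(1-p)$ for every neck, and (a) follows from section \ref{s:simple}. Statement (c) follows from section \ref{s:adiab}.

For (d), put $S_\pm=(w_\pm\otimes1)\Omega_\pm$. Since $h_*$ has discrete spectrum, $\mathcal G$ is a closed subgroup of a countable product of circles, and so it is compact. Every sequence $\eps_j\to0$ thus has a subsequence along which $e^{-i\Theta_\eps h_*}$ and $e^{-iT_\eps H_\perp}$ converge. With \eqref{Vad}, this proves \eqref{main} and shows that all limit points have the stated form.

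Conversely, fix $G\in\mathcal G$ and $\sigma$. By recurrence in a compact group, there are $\theta_j\to+\infty$ with $e^{-i\theta_jh_*}\to G$. Choose $\eps_j$ so that $\Theta_{\eps_j}=\theta_j$. We have $T_\eps=C\eps^{1-p}-2/(p-1)$ and $p-1>\zeta$, so $d\Theta_\eps/dT_\eps\to0$. We can therefore adjust $\eps_j$ to have $T_{\eps_j}\equiv\sigma$ modulo $1$, while changing $\Theta_{\eps_j}$ by $o(1)$. The corresponding limit is $S_+^*(G\otimes e^{-i\sigma H_\perp})S_-$.
\end{proof}

\section{Implications for temporal orbifolds}\label{s:string}

The divergence of perturbation theory and the fate of the exact evolution are governed by different thresholds:
\[
1<\frac{n+1}{n-1}<\frac n{n-2}<p_c .
\]
For $\phi^4$ these are $1<\frac53<2<3$. The first-order term diverges above the second of them \cite{Pes}. Unitary limits are lost at the first and regained at the last.

For $p>p_c$ the proposal of \cite{Pes} is confirmed, and it extends to the field theory. Its matching rule is the operator $w_+^*w_-$, which corresponds to the limit point with $G=1$. The interaction is essential here. For a free massless field $V_\eps=e^{-iT_\eps q^2/2}$, and this tends weakly to zero for every $p\ge1$.

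The Boost Orbifold and the vacuum Kasner metrics have $p=1$. For their homogeneous mode no neck gives a non-zero limit, whatever $n$ and $g$ are. A continuation through these singularities therefore needs some input beyond the geometrical resolutions considered here, for example a subtraction like that of \cite{CE}. Our models have no derivative interactions, so we draw no conclusion about the string amplitudes themselves.

\section{Conclusions}

First, in two dimensions and under \eqref{hyp}, the minisuperspace reduction is exact at the singularity. The occupation numbers $\alpha_k^*\alpha_k$ commute with $U^0$. By Theorem \ref{t:dec} their probability distributions have limits as $t\to0^\pm$. The non-zero modes thus keep a particle interpretation, even where the expansion in $g$ fails.

Secondly, the existence of normalisable wave functions on both sides is not enough for a crossing. For $1\le p<p_c$ the incoming state has $z\xi>0$ at the neck, while the states that can emerge with bounded energy have $z\xi<0$. A non-resonant neck does not connect the two.

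Thirdly, for $p>p_c$ the self-interaction makes the crossing adiabatic. The resolution then enters only through the two angles $\Theta_\eps$ and $T_\eps$.

We have not treated resonant necks in the range $n/(n-2)<p<p_c$. Nor have we treated model F for $n\ge6$ and $p\ge n/(n-4)$, the non-zero modes in higher dimensions, or the backreaction on the metric.

\appendix

\section{Phase space estimates}\label{a:ps}

We write $\Op f$ for the Weyl quantisation of $f(z,\xi)$. The Calder\'on--Vaillancourt theorem bounds $\|\Op f\|$ by the supremum of the derivatives of $f$ up to a fixed order $N_0$ \cite{Fol}. We put
\[
\|f\|_{(2)}=\max_{2\le|\alpha|\le N_0+2}\sup|\partial^\alpha f| .
\]

With $|z,\xi\rangle$ the coherent states, the Husimi measure of $\Psi$ is
\[
d\fm_\Psi=|\ev{z,\xi|\Psi}|^2\,\frac{dz\,d\xi}{2\pi}.
\]
The integral $\int f\,d\fm_\Psi$ is the expectation value of the Weyl quantisation of $f$ convolved with a centred Gaussian \cite{Fol}. Taylor's formula and the Calder\'on--Vaillancourt theorem then give, for normalised $\Psi$,
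\begin{equation}\label{husimi}
\Big|\int f\,d\fm_\Psi-\ev{\Psi,\Op f\,\Psi}\Big|\le C\|f\|_{(2)} .
\end{equation}
In particular $\Op f\ge-C\|f\|_{(2)}$ if $f\ge0$. For any finite partition $\{E_i\}$ of the plane, the resolution of the identity by coherent states gives
\begin{equation}\label{cs}
|\ev{\Psi',\Psi}|\le\sum_i\fm_{\Psi'}(E_i)^{1/2}\,\fm_\Psi(E_i)^{1/2}.
\end{equation}

For a Hamiltonian $\oh\xi^2+d_1z\xi+d_2z^n/n$ the Moyal expansion terminates:
\begin{equation}\label{moyal}
\frac d{ds}\ev{\Op f}=\ev{\Op(\dot f+\mathcal Rf)},\qquad
\mathcal Rf=d_2\sum_{k=3,5,\dots,n-1}\gamma_k\,z^{n-k}\partial_\xi^kf .
\end{equation}
Here $\dot f$ is the classical total derivative and the $\gamma_k$ are numerical constants.

At each time, every symbol to which we apply \eqref{moyal} is a linear combination of $z^n$, a quadratic polynomial and a function in $C_c^\infty$. Its quantisation is bounded on the domain of $\xi^2+z^n$, for which Schwartz space is a core. So the commutator identity behind \eqref{moyal} extends from Schwartz functions to strong solutions.

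The next lemma is a form of Egorov's theorem.

\begin{lemma}\label{l:egorov}
Let $\Psi_\sigma$, $0\le\sigma\le\sigma_1$, be a normalised solution for the Hamiltonian
\[
\oh\xi^2+d_1z\xi+\Lambda^{2-n}d(\sigma)\frac{z^n}n ,
\]
where $d_1$ is constant and $d>0$ is smooth. Let $\Phi_\sigma$ be its classical flow. Suppose that $1\le R\le\Lambda$, that $f$ is supported in $\rho\le C\Lambda$, and that $|\partial^\alpha f|\le C_\alpha(R+\rho)^{-|\alpha|}$ for all $\alpha$. Then
\[
\Big|\int f\circ\Phi_\sigma^{-1}\,d\fm_{\Psi_\sigma}-\int f\,d\fm_{\Psi_0}\Big|\le C'R^{-2},
\]
with $C'$ independent of $R$ and $\Lambda$.
\end{lemma}

\begin{proof}
The classical flow is complete, since $\oh\xi^2+\Lambda^{2-n}d\,z^n/n$ changes at most exponentially along it. In the variable $(z,\xi)/\Lambda$ it is a smooth family of diffeomorphisms which fix the origin and do not depend on $\Lambda$.

On the relevant region, therefore, $\Phi_\sigma^{\pm1}$ change $\rho$ by a bounded factor. Their derivatives of order $j\ge1$ are $O(\Lambda^{1-j})$, and $R+\rho\le C\Lambda$. By the chain rule, $f_\sigma=f\circ\Phi_\sigma^{-1}$ satisfies the same hypotheses as $f$, with new constants.

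Now $\dot f_\sigma=0$. Each term $\Lambda^{2-n}z^{n-k}\partial_\xi^kf_\sigma$ of $\mathcal Rf_\sigma$ is $O((R+\rho)^{2-2k})=O(R^{-4})$, and so are all its derivatives. By \eqref{moyal}, $\ev{\Op f_\sigma}$ changes by $O(R^{-4})$. Since $\|f_\sigma\|_{(2)}=O(R^{-2})$, the lemma follows from \eqref{husimi}.
\end{proof}

\section{The lower bound on Wick polynomials}\label{a:wick}

We prove Lemma \ref{l:wick}. Let $\chi_N$ be the field restricted to $|k|\le N$. Its variance is $\varsigma_N\le C\ln(1+N)$. Let $W_{j,N}$ be its integrated Wick powers.

We use three standard facts about the Gaussian measure of $\chi$. The first two can be found in \cite{Sim}.
\begin{enumerate}
\item For $j\le n$, $\|W_j-W_{j,N}\|_2\le CN^{-1/4}$.
\item A Wick polynomial $F$ of degree at most $n$ satisfies $\|F\|_r\le(r-1)^{n/2}\|F\|_2$ for $r\ge2$.
\item For a real function $F$ and a normalised $\psi$,
\[
\ev{\psi,F\psi}\le\ev{\psi,H_\perp\psi}+\oh\ln\mathbb E\,e^{2F}.
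\]
This follows from the logarithmic Sobolev inequality \cite{Gro}, because $H_\perp$ dominates the number operator.
\end{enumerate}

Let $N_*$ be the smallest $N\ge1$ such that $|W_j-W_{j,N}|\le1$ for all $j\le n$. Markov's inequality with $r=cN^{1/(2n)}$ and the first two facts give
\[
\mathbb P(N_*>N)\le C\exp(-cN^{1/(2n)}).
\]
Hence $\sX=(1+\varsigma_{N_*})^{n/2}$ has all exponential moments. The third fact with $F=\sX/\varepsilon$ gives $\sX\le\varepsilon H_\perp+C_\varepsilon$.

For any $N$, the function $:\!P(y+\chi_N)\!:$ is the polynomial $e^{-\varsigma_N\partial^2/2}P$ evaluated at $y+\chi_N$. This polynomial is monic and has no term of degree $n-1$. Its coefficient of degree $j\le n-2$ is at most $CL(1+\varsigma_N)^{(n-j)/2}$ in absolute value. By Young's inequality,
\[
:\!P(y+\chi_N)\!:\ \ge\tfrac34(y+\chi_N)^n-CL^{n/2}(1+\varsigma_N)^{n/2}.
\]
By Jensen's inequality $\int_0^1(y+\chi_N)^ndx\ge y^n$.

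Finally take $N=N_*$. By \eqref{taylor}, removing the cutoff changes the integral by at most
\[
CL(1+|y|^{n-2})\le\tfrac14y^n+CL^{n/2}.
\]
Adding these estimates gives $I[P]\ge\oh y^n-CL^{n/2}\sX$. \qed

\end{document}
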